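\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sT}{\mathsf{\Theta}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}

\title{A short proof of consistency of maximum likelihood estimation\\
for dynamical systems observed with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McGoff, Mukherjee, Nobel and Pillai proved that maximum likelihood estimation is
strongly consistent for noisy observations of a dynamical system, under six
conditions on the dynamics and the noise. We give a short, self-contained proof
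of their theorem under the same conditions. Up to a polynomial factor, the
likelihood ratio is bounded by a product over sliding windows of fixed length,
and Wald's classical argument applies to that product. Neither entropy rates nor
the Shannon--McMillan--Breiman theorem are used.
\end{abstract}

\section{Introduction}

For independent observations, the consistency of maximum likelihood estimation
has a simple explanation, due to Wald \cite{Wald}. The log-likelihood ratio of a
false parameter against the true one is a sum of terms with negative mean. The
mean stays negative when each term is maximized over a small neighborhood of the
false parameter, and the law of large numbers then excludes that neighborhood.

When the data are noisy measurements of a hidden trajectory, the likelihood is an
integral over the initial state, and its logarithm is no longer such a sum. The
usual remedy is to show that the true log-likelihood has a finite growth rate,
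and then that the log-likelihoods of false parameters grow more slowly. McGoff,
Mukherjee, Nobel and Pillai \cite{MMNP} carried out this program for
deterministic hidden dynamics.

Here we prove their main theorem without finding any growth rate. The proof
compares both the true and the false likelihoods with one auxiliary function
$Q_n$, a geometric mean of densities under which blocks of observations are
independent. Since $Q_n$ has integral at most one, it eventually exceeds the true
likelihood by at most a factor $n^2$. By H\"older's inequality and the mixing
hypothesis, the logarithm of the ratio of a false likelihood to $Q_n$ is at most
a sum over windows of fixed length. For long enough windows the terms have
negative mean, and we are back in Wald's situation.

\subsection{Previous work}

Consistency for hidden Markov models goes back to Baum and Petrie \cite{BP} and
Leroux \cite{Leroux}. A general theorem was obtained by Douc, Moulines, Olsson
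and van Handel \cite{DMOvH}, who observed that an upper bound on the false
likelihoods suffices, and who derived identifiability from the existence of
exponentially separating events. The proof in \cite{MMNP} adapts their method,
and we know of no simpler earlier proof of the theorem considered here. It
establishes ergodicity of the observations through Ces\`aro limits of
correlations, obtains a finite entropy rate from Barron's generalized
Shannon--McMillan--Breiman theorem \cite{Barron}, bounds the false likelihoods by
parsing the data into long and short blocks, and compares that bound with the
entropy rate through Lemma~10 of \cite{DMOvH}.

Let us say which parts of the present argument come from earlier work.
\begin{itemize}
\item Cutting the data into blocks, bounding the gaps crudely and averaging over
offsets is the strategy of \cite{DMOvH,MMNP}. The first half of
Proposition~\ref{prop:sep} is a direct form of the separation estimate of
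\cite{DMOvH}, and the passage to a neighborhood is Wald's.
\item The bound on $Q_n$ by Markov's inequality and the Borel--Cantelli lemma is
the device in Lemma~1 of Algoet and Cover \cite{AC}, where it is one ingredient
of a proof of the Shannon--McMillan--Breiman theorem.
\item Sorting overlapping windows into residue classes and recombining them by
convexity goes back to Hoeffding \cite{Hoeffding}. The bound $\int Q_n\le1$ is an
elementary case of Finner's inequality \cite{Finner}; see Nguyen \cite{Nguyen}
for a related use of H\"older's inequality with composite likelihoods.
Likelihoods that treat blocks as independent were used for estimation in hidden
Markov models by Ryd\'en \cite{Ryden}.
\end{itemize}
Our contribution is the direct comparison in Proposition~\ref{prop:comp}, which
removes the entropy rate from the problem. No result of the papers above is
assumed below.

\subsection{Organization}

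Section~\ref{sec:setting} describes the model, and Section~\ref{sec:thm} states
the theorem. The whole proof is in Section~\ref{sec:proof}.
Section~\ref{sec:end} notes two ways in which it allows the hypotheses to be
weakened.

\section{Setting and notation}\label{sec:setting}

The model is that of \cite{MMNP}. The state space $\sX$ and the observation space
$\sY$ are Polish, the parameter space $\sT$ is a compact metric space, and $\nu$
is a $\sigma$-finite Borel measure on $\sY$. A parameter $\theta$ specifies a
measurable map $T_\theta\colon\sX\to\sX$, a $T_\theta$-invariant probability
measure $\mu_\theta$, and probability densities $g_\theta(\cdot\mid x)$,
$x\in\sX$, with respect to $\nu$. Under $\P_\theta$, the initial state $X_0$ has
law $\mu_\theta$, and given $X_0=x$ the observations $Y_0,Y_1,\dots$ are
independent, with $Y_k$ having density $g_\theta(\cdot\mid T_\theta^kx)$.

Write $y_i^j=(y_i,\dots,y_j)$, and put
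\[
p_\theta(y_0^n\mid x)=\prod_{k=0}^n g_\theta(y_k\mid T_\theta^kx),\qquad
p_\theta(y_0^n)=\int p_\theta(y_0^n\mid x)\,d\mu_\theta(x),\qquad
\gamma_\theta(y)=\sup_x g_\theta(y\mid x).
\]
Thus $p_\theta(y_0^n)$ is the density of $Y_0^n$ with respect to the product
measure $\nu^n$ on $\sY^{n+1}$. Let $\P_\theta^Y$ be the law of the observation
sequence. The true parameter is $\theta_0$, and
$[\theta_0]=\{\theta:\P_\theta^Y=\P_{\theta_0}^Y\}$. We abbreviate
\[
\P=\P_{\theta_0},\qquad \E=\E_{\theta_0},\qquad p=p_{\theta_0},
\]
and ``a.s.'' always refers to $\P$. Since $p$ is the true density, it is a.s.\
positive and finite at the data, and every measurable $q\ge0$ on $\sY^{n+1}$
satisfies
\begin{equation}\label{eq:LR}
\E\left[\frac{q(Y_0^n)}{p(Y_0^n)}\right]=\int_{\{p>0\}}q\,d\nu^n\le\int q\,d\nu^n .
\end{equation}

\begin{defn}
Measurable maps $\hat\theta_n=\hat\theta_n(Y_0^n)$ with values in $\sT$ form an
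\emph{approximate MLE} if, for some $\varepsilon_n\to0$ a.s.,
\[
\frac1n\log p_{\hat\theta_n}(Y_0^n)\ge
\sup_{\theta\in\sT}\frac1n\log p_\theta(Y_0^n)-\varepsilon_n .
\]
\end{defn}

\begin{rmk}
We keep the measurability conventions of \cite{MMNP}. The model is jointly Borel
in its arguments, so that suprema over $x$, or over $\theta$ in a ball, are
universally measurable \cite[Proposition~7.47]{BS}, and measures are completed
accordingly. Also $\log0=-\infty$ and $0^0=1$. An expectation may equal
$-\infty$; to say that it is less than $+\infty$ means that the positive part is
integrable. Birkhoff's theorem is used in the following standard form: if $(Z_i)$
is stationary and ergodic and $\E Z_0^+<\infty$, then
$n^{-1}\sum_{i<n}Z_i\to\E Z_0\in[-\infty,\infty)$ a.s.
\end{rmk}

\section{Consistency of MLE}\label{sec:thm}

\begin{defn}
The sequence $(\hat\theta_n)$ is \emph{consistent at $\theta_0$} if, a.s., every
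open set containing $[\theta_0]$ contains $\hat\theta_n$ for all large $n$.
\end{defn}

The hypotheses are the six conditions of \cite{MMNP}, with their original labels.

\begin{itemize}
\item[(S1)] The measure $\mu_{\theta_0}$ is ergodic for $T_{\theta_0}$.

\item[(S2)] Both $\E\log^+\gamma_{\theta_0}(Y_0)$ and $\E|\log p(Y_0)|$ are
finite.

\item[(S3)] Every $\theta'\notin[\theta_0]$ has a neighborhood $V$ with
$\E\sup_{\theta\in V}\log^+\gamma_\theta(Y_0)<\infty$.

\item[(S4)] If $\theta'\notin[\theta_0]$ and $n\ge0$, then a.s.\
$\theta\mapsto p_\theta(Y_0^n)$ is upper semicontinuous at $\theta'$.

\item[(S5)] There are an integer $\ell\ge0$ and measurable functions
$C_m\colon\sT\times\sY^{m+1}\to[0,\infty)$, $m\ge0$, such that
\[
\int\prod_{j=0}^t p_\theta\bigl(w_j\mid T_\theta^{j(m+\ell)}x\bigr)\,d\mu_\theta(x)
\le\prod_{j=0}^t C_m(\theta,w_j)\,p_\theta(w_j)
\]
whenever $\theta\in\sT$, $t\ge1$ and $w_0,\dots,w_t\in\sY^{m+1}$. In addition,
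every $\theta'\notin[\theta_0]$ has a neighborhood $V$ with
$\sup_m\E\sup_{\theta\in V}\log C_m(\theta,Y_0^m)<\infty$.

\item[(S6)] Every $\theta'\notin[\theta_0]$ admits measurable sets
$A_n\subset\sY^{n+1}$ with
\[
\liminf_n\P(Y_0^n\in A_n)>0,\qquad
\limsup_n\frac1n\log\P_{\theta'}(Y_0^n\in A_n)<0 .
\]
\end{itemize}

\begin{thm}[{\cite[Theorem~3.1]{MMNP}}]\label{thm:main}
Under \textup{(S1)--(S6)}, every approximate MLE is consistent at $\theta_0$.
\end{thm}

\begin{rmk}
In (S5), words of length $m+1$ start at multiples of $m+\ell$, so consecutive
words overlap in one time step when $\ell=0$. We take the condition exactly as
stated, and the proof covers that case too. The variant in which $\ell$ time
steps separate consecutive words is the same condition with $\ell+1$ in place of
$\ell$.
\end{rmk}

\section{Proof of the main result}\label{sec:proof}

We prove three propositions and then combine them. The first allows us to apply
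Birkhoff's theorem to the observations.

\begin{prop}\label{prop:erg}
Under \textup{(S1)}, the process $(Y_k)$ is stationary and ergodic under $\P$.
\end{prop}

\begin{proof}
Let $P_x$ be the law of $(Y_k)$ given $X_0=x$, which is a product measure, and
let $S$ be the shift on $\sY^{\mathbb N}$. Then
$P_x(S^{-1}B)=P_{T_{\theta_0}x}(B)$ for every Borel set $B$, and integrating
against $\mu_{\theta_0}$ gives stationarity. If $B=S^{-1}B$, then $B$ is a tail
event, so $P_x(B)\in\{0,1\}$ by Kolmogorov's zero--one law. Hence
$x\mapsto P_x(B)$ is the indicator of a $T_{\theta_0}$-invariant set. By (S1),
its integral $\P^Y_{\theta_0}(B)$ is $0$ or $1$.
\end{proof}

Given $\theta'\notin[\theta_0]$, fix an open ball $V$ around $\theta'$ on which
the expectation bounds in (S3) and (S5) hold, and set
\[
b(y)=\sup_{\theta\in V}\log^+\frac{\gamma_\theta(y)}{p(y)} .
\]
By (S2) and (S3), $\E\,b(Y_0)<\infty$. The next proposition is Wald's estimate
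for a single long window.

\begin{prop}\label{prop:sep}
Assume \textup{(S2)--(S6)}, and let $\theta'\notin[\theta_0]$. There is
$\delta>0$ such that, for each sufficiently large $m$, some open ball
$U\subset V$ around $\theta'$ satisfies
\begin{equation}\label{eq:sep}
\E\sup_{\theta\in U}\log\frac{p_\theta(Y_0^m)}{p(Y_0^m)}<-\delta m .
\end{equation}
\end{prop}

\begin{proof}
By (S6), there is $c>0$ with $\P(Y_0^m\in A_m)\ge c$ and
$\P_{\theta'}(Y_0^m\in A_m)\le e^{-cm}$ for all large $m$. The function
$q=p_{\theta'}\exp(cm\mathbf 1_{A_m})$ then has integral at most $2$. Since
$\log u\le u-1$, we have
$\log(p_{\theta'}/p)\le q/p-1-cm\mathbf 1_{A_m}$, and \eqref{eq:LR} gives
\begin{equation}\label{eq:point}
\E\log\frac{p_{\theta'}(Y_0^m)}{p(Y_0^m)}\le1-c^2m<-\delta m
\end{equation}
for $\delta=c^2/2$ and all large $m$. Fix such an $m$. For $\theta\in V$ we have
$p_\theta(Y_0^m)\le\prod_{k=0}^m e^{b(Y_k)}p(Y_k)$, and therefore
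\[
\sup_{\theta\in V}\log\frac{p_\theta(Y_0^m)}{p(Y_0^m)}
\le\sum_{k=0}^m b(Y_k)+\frac{\prod_{k=0}^m p(Y_k)}{p(Y_0^m)} .
\]
The right side is integrable, by \eqref{eq:LR}. As the radius of $U$ decreases to
zero, the supremum in \eqref{eq:sep} decreases a.s.\ to the value at $\theta'$,
by (S4). So \eqref{eq:sep} follows from \eqref{eq:point} by monotone convergence.
\end{proof}

We now construct $Q_n$. Fix $m\ge1$, put $N=m+\ell+1$, and let $n\ge3N$. The
\emph{windows} are the integer intervals $[i,i+m]$ with $0\le i\le n-m$. For
$0\le k\le n$, define $d_k$ by requiring that $k$ lie in exactly $N-d_k$ windows.
Then $0\le d_k\le N$, and $d_k=\ell$ for $m\le k\le n-m$. Define $Q_n\ge0$ by
\begin{equation}\label{eq:Q}
Q_n(y_0^n)^N=\prod_{i=0}^{n-m}p(y_i^{i+m})\;\prod_{k=0}^n p(y_k)^{d_k}.
\end{equation}

\begin{prop}\label{prop:comp}
We have $\int Q_n\,d\nu^n\le1$. If \textup{(S5)} holds and
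$\gamma_\theta(y_0),\dots,\gamma_\theta(y_n)$ are finite, then
\begin{equation}\label{eq:comp}
p_\theta(y_0^n)^N\le\prod_{i=0}^{n-m}C_m(\theta,y_i^{i+m})\,p_\theta(y_i^{i+m})
\;\prod_{k=0}^n\gamma_\theta(y_k)^{d_k}.
\end{equation}
\end{prop}

\begin{proof}
For each residue $s$ modulo $N$, the windows with $i\equiv s$ are disjoint.
Multiplying the factors $p(y_i^{i+m})$ for these windows, and the factors
$p(y_k)$ for the indices $k$ that they leave uncovered, gives a probability
density $q_s$ on $\sY^{n+1}$. Each $k$ is uncovered for exactly $d_k$ residues.
Hence $Q_n=(\prod_sq_s)^{1/N}\le N^{-1}\sum_sq_s$, which proves the first claim.

For the second, sort the windows modulo $N-1=m+\ell$ instead, and put
\[
H_s(x)=\prod_{\substack{0\le i\le n-m\\ i\equiv s\ (\mathrm{mod}\ m+\ell)}}
p_\theta(y_i^{i+m}\mid T_\theta^ix),\qquad 0\le s\le N-2 .
\]
The factor $g_\theta(y_k\mid T_\theta^kx)$ occurs $N-d_k$ times in
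$\prod_sH_s(x)$ and is at most $\gamma_\theta(y_k)$, so
\[
p_\theta(y_0^n\mid x)^N\le\prod_{s=0}^{N-2}H_s(x)\;\prod_{k=0}^n\gamma_\theta(y_k)^{d_k}.
\]
Take $N$th roots and integrate against $\mu_\theta$. H\"older's inequality for
the $N$ functions $H_0^{1/N},\dots,H_{N-2}^{1/N},1$, each with exponent $N$,
yields
\[
p_\theta(y_0^n)^N\le\prod_{s=0}^{N-2}\Bigl(\int H_s\,d\mu_\theta\Bigr)\;
\prod_{k=0}^n\gamma_\theta(y_k)^{d_k}.
\]
Each $H_s$ involves at least two windows, since $n\ge3N$, and it is a function of
$T_\theta^sx$. By invariance of $\mu_\theta$, its integral is the left side of
(S5) for those windows. Applying (S5) for each $s$ gives \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta'\notin[\theta_0]$. By (S5) there is a finite $K$ such that, for every
$m$,
\[
\E\sup_{\theta\in V}\log C_m(\theta,Y_0^m)+\ell\,\E\,b(Y_0)\le K .
\]
Choose $m\ge1$ and $U$ as in Proposition~\ref{prop:sep}, with $\delta m>K$, and
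put
\[
Z_i=\sup_{\theta\in U}\log\frac{p_\theta(Y_i^{i+m})}{p(Y_i^{i+m})}
+\sup_{\theta\in V}\log C_m(\theta,Y_i^{i+m}).
\]
Then $\E Z_0+\ell\,\E\,b(Y_0)\le K-\delta m<0$. Almost surely all the $b(Y_k)$
are finite, so we may divide \eqref{eq:comp} by \eqref{eq:Q} at the data, for all
$\theta\in U$ at once. This gives
\[
N\sup_{\theta\in U}\log\frac{p_\theta(Y_0^n)}{Q_n(Y_0^n)}
\le\sum_{i=0}^{n-m}Z_i+\sum_{k=0}^n d_k\,b(Y_k).
\]
By Proposition~\ref{prop:erg} and Birkhoff's theorem, the right side divided by
$n$ converges a.s.\ to $\E Z_0+\ell\,\E\,b(Y_0)$. The first $m$ and last $m$
indices $k$, where $d_k$ may differ from $\ell$, do not affect this limit,
because convergence of the averages of $b(Y_k)$ forces $b(Y_k)/k\to0$.

On the other hand, $\int Q_n\,d\nu^n\le1$, so \eqref{eq:LR} and Markov's
inequality give
\[
\P\bigl(Q_n(Y_0^n)>n^2p(Y_0^n)\bigr)\le n^{-2}.
\]
By the Borel--Cantelli lemma, a.s.\ $Q_n(Y_0^n)\le n^2p(Y_0^n)$ for all large
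$n$. Consequently
\begin{equation}\label{eq:decay}
\limsup_n\frac1n\sup_{\theta\in U}\log\frac{p_\theta(Y_0^n)}{p(Y_0^n)}<0
\qquad\text{a.s.}
\end{equation}

An approximate MLE satisfies
$n^{-1}\log\bigl(p_{\hat\theta_n}(Y_0^n)/p(Y_0^n)\bigr)\ge-\varepsilon_n$, so by
\eqref{eq:decay} it a.s.\ visits $U$ only finitely often. Since $\sT$ is a
separable metric space, countably many of the balls $U$ cover
$\sT\setminus[\theta_0]$. Hence, a.s., all limit points of $(\hat\theta_n)$ lie
in $[\theta_0]$. As $\sT$ is compact, this is consistency.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The proof uses slightly less than (S1)--(S6). The first half of (S2), which
concerns $\gamma_{\theta_0}$, is never used; in \cite{MMNP} it serves to make the
entropy rate finite. Also, the gain in \eqref{eq:sep} is linear in $m$, so the
uniform bound in (S5) may be relaxed to
\[
\limsup_m\frac1m\,\E\sup_{\theta\in V}\log C_m(\theta,Y_0^m)\le0 .
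\]
Indeed, the constant $K$ is then replaced by a quantity that is $o(m)$, and one
can still choose $m$ with $\delta m$ larger than it.

The applications in \cite{MMNP} to Gibbs measures and Axiom~A attractors rest on
verifying (S1)--(S6), and that verification is unchanged. The present argument
still relies on the product inequality in (S5), so it does not reach general
Young towers, which \cite{MMNP} leaves open.

\end{document}
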